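# A short proof of the integral closure criterion for the $(t^r)$ conditions

Claude

*Autonomous unpublished manuscript*

Integral closure of modules turns conditions on limits of tangent spaces into inclusions of modules. A basic instance is the theorem of Gaffney, Trotman and Wilson [GTW, Theorem 2.7], which characterizes the $(t^r)$ conditions in this way for real and complex analytic sets. This paper gives a short proof of that theorem, over both fields and for all $r\ge0$.

The $(t^r)$ conditions require the $C^r$ transversals to one stratum to be transverse to a neighbouring stratum. They originate with Thom [Th], and were developed by Trotman [Tr], Kuo and Trotman [Ku-Tr], and Trotman and Wilson [T-W]. Integral closure was first applied to $(t^1)$ by Gaffney [G2].

The proof in [GTW], the only one known to us, works arc by arc. It quotes a sequence criterion from [T-W] and converts it into a statement about arcs of hyperplanes. It then computes orders of distances between subspaces and applies Nakayama's Lemma and a criterion from [G1]. Arcs in the singular set require a further argument, using resolution of singularities and the Artin–Rees Lemma.

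We show instead that the two sides of the theorem express the same inequality. When the transversal is $\{y=0\}$, this inequality is
$$|x|^r|\eta|\le C\,\bigl(|x||\xi|+|y||\eta|\bigr)$$
for the conormal vectors $(\xi,\eta)$ at $(x,y)$. It passes to the singular set by continuity, so resolution is not needed. The distance computations and the Nakayama argument also disappear. Apart from diagonalizing a matrix over $\mathbf k\{t\}$, the only result we quote is the Curve Selection Lemma.

The ingredients have earlier sources. Proposition 1.2 is Gaffney's growth criterion [G1, 1.11 and 4.2], which for ideals goes back to Lejeune-Jalabert and Teissier [LJ-T]. Lemma 2.4 is a covector form of the Trotman–Wilson sequence criterion. Its proof uses interpolation by bump functions, as in [B-Ł], [Ku] and [T-W]. In the special case of $v$-sufficiency of jets, the inequality is Kozyakin's form [Ko] of Kuo's condition [Ku]. What we contribute is the direct route through this inequality. Both ingredients are proved here in full.

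In Section 1 we recall integral closure and prove the growth criterion. In Section 2 we define the $(t^r)$ conditions and prove the main theorem (2.3). We finish by reading off from the inequality the behaviour of $(t^r)$ under Grassmann modification.

## §1. Integral closure of modules and inequalities

Throughout, $\mathbf k$ is $\mathbf R$ or $\mathbf C$, norms are Euclidean, and covectors are written as rows. Let $Z$ be a germ of analytic set at $0\in\mathbf k^N$.

**Definition 1.1** ([G1]). Let $M$ be a submodule of $\mathcal O_{Z,0}^p$. For an analytic arc $\phi:(\mathbf k,0)\to(Z,0)$, let $\phi^*M$ be the $\mathbf k\{t\}$-module generated by the $m\circ\phi$, $m\in M$. The *integral closure* $\overline M$ is the module of those $h\in\mathcal O_{Z,0}^p$ with $h\circ\phi\in\phi^*M$ for every such arc. For $\mathbf k=\mathbf R$ this is the real integral closure.

We use the following classical statement.

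**Curve Selection Lemma** ([Ł], [H]). *Suppose that $B\subset\mathbf R^m$ is defined near a point $b\in\overline B$ by finitely many real analytic equations and strict inequalities. Then there is a real analytic germ $\gamma:(\mathbf R,0)\to(\mathbf R^m,b)$ with $\gamma(t)\in B$ for all small $t>0$.*

**Proposition 1.2.** *Let $M$ be generated by the columns of an analytic $p\times q$ matrix $A$. Then $h\in\overline M$ iff there is a constant $C$ such that*
$$|\psi h(z)|\le C\,|\psi A(z)|\tag{1.2.1}$$
*for all $z\in Z$ near $0$ and all covectors $\psi$ on $\mathbf k^p$.*

*Proof.* Assume (1.2.1) and fix an arc $\phi$. Since $\mathbf k\{t\}$ is a principal ideal domain, there is an invertible matrix $U$ over it with
$$U\phi^*M=(d_1)\oplus\dots\oplus(d_p),$$
where some $d_i$ may be zero. Let $\psi_i$ be the $i$-th row of $U$. The entries of $\psi_i\,(A\circ\phi)$ are multiples of $d_i$. By (1.2.1), $\psi_i\,(h\circ\phi)=O(|d_i|)$, so this series is also a multiple of $d_i$. Hence $h\circ\phi\in\phi^*M$.

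Now assume that (1.2.1) fails. By compactness of the unit sphere, the set
$$B=\{(z,\psi,\epsilon)\in Z\times\mathbf k^p\times\mathbf R:\ |\psi|^2=1,\ \ |\psi A(z)|^2<\epsilon^2|\psi h(z)|^2\}$$
has a point $(0,\psi_0,0)$ in its closure. Select a real analytic curve $(\phi(t),\psi(t),\epsilon(t))$ starting there and lying in $B$ for small $t>0$. The power series $\phi$ satisfies the equations of $Z$ identically, so it defines an arc $(\mathbf k,0)\to(Z,0)$ for either field. If $h\circ\phi=(A\circ\phi)\,v$ with $v\in\mathbf k\{t\}^q$, then for small $t>0$
$$|\psi A(\phi)|<|\epsilon|\,|\psi h(\phi)|\le|\epsilon|\,|v|\,|\psi A(\phi)|.$$
This is impossible, because $|\epsilon||v|\to0$. Thus $h\notin\overline M$. $\square$

## §2. The $(t^r)$ conditions and the conormal inequality

Write the points of $\mathbf k^n\times\mathbf k^k$ as $z=(x,y)$, with $n,k\ge1$. Put $Y=\{0\}\times\mathbf k^k$ and $\mathfrak m_n=(x_1,\dots,x_n)$. An *analytic direct transversal* to $Y$ is the graph $P=\Gamma(f)$ of an analytic germ $f:(\mathbf k^n,0)\to(\mathbf k^k,0)$. Fix an integer $r\ge0$.

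**Definition 2.1.** A germ $g:(\mathbf k^n,0)\to(\mathbf k^k,0)$, regarded as a real map, is *$r$-flat* in the following cases:

- $r\ge1$, and $g$ is $C^r$ with zero $r$-jet at $0$;
- $r=0$, and $g$ is continuous, is $C^1$ off $0$, and satisfies $|Dg(x)|=o(|x|^{-1})$.

The *representatives of the $r$-jet of* $P=\Gamma(f)$ are the graphs $\Gamma(f+g)$ with $g$ $r$-flat.

Every $r$-flat germ satisfies
$$|g(x)|+|x|\,|Dg(x)|=o(|x|^r).\tag{2.1.1}$$
This follows from Taylor's formula if $r\ge1$, and from the definition if $r=0$.

Our setting is that of [GTW]. Let $F:(\mathbf k^{n+k},0)\to(\mathbf k^p,0)$ be analytic and let $X=F^{-1}(0)$. Let $W$ be the set of points of $X-Y$ where $DF$ has rank $\operatorname{cod}(X-Y)$. It is assumed to be a smooth submanifold defined by $F$, so that
$$T_zW=\ker DF(z)\qquad(z\in W).$$
Its complement $S=X-W$ is an analytic set containing $X\cap Y$.

**Definition 2.2.** $W$ is *$(t^r)$ for $P$* if each representative $Q$ of the $r$-jet of $P$ is transverse to $W$ in some neighbourhood of $0$. $X$ is *$(t^r)$ for $P$* if, in addition, each such $Q$ satisfies $Q\cap S=\{0\}$ as germs.

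Let $I(P)$ be the ideal generated by the $y_j-f_j(x)$. Inside $\mathcal O_{X,0}^p$, let $JM_y(F)$ be generated by the $\partial F/\partial y_j$, and let $JM(F)_P$ be generated by the
$$\frac{\partial F}{\partial x_i}+\sum_j\frac{\partial f_j}{\partial x_i}\frac{\partial F}{\partial y_j},\qquad i=1,\dots,n.$$

**Theorem 2.3** ([GTW, Theorem 2.7]). *Let $P$ be an analytic direct transversal to $Y$. Suppose that $W$ is dense in $X-Y$ in the metric topology and, if $r=0$, that $Y\subset X$. Then $W$ is $(t^r)$ for $P$ iff*
$$\mathfrak m_n^r\,JM_y(F)\subseteq\overline{\mathfrak m_n\,JM(F)_P+I(P)\,JM_y(F)}.\tag{2.3.1}$$
*Moreover, $X$ is $(t^r)$ for $P$ iff $W$ is $(t^r)$ for $P$ and*
$$\mathfrak m_n^r\,\mathcal O_{S,0}\subseteq\overline{I(P)\,\mathcal O_{S,0}}\quad\text{if }r\ge1,\qquad\quad S\subseteq Y\ \text{near }0\quad\text{if }r=0.\tag{2.3.2}$$

*Remark.* In [GTW] the first inclusion of (2.3.2) is written for $r=0$ as well. Taken literally it would then never hold, since $I(P)$ vanishes at $0\in S$. The intended condition is $S\subseteq Y$, as the remark after Definition 2.6 and the proof of Theorem 2.7 there make clear.

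One lemma handles both $W$ and $S$. It is stated over $\mathbf R$ and involves no analyticity.

**Lemma 2.4.** *Let $E$ be any subset of $\mathbf R^{n+k}-Y$, and let a linear subspace $T_z\subset\mathbf R^{n+k}$ be given for each $z\in E$. The following are equivalent.*

(i) *For each $r$-flat $g$, we have $T_z\Gamma(g)+T_z=\mathbf R^{n+k}$ at all $z\in E\cap\Gamma(g)$ near $0$.*

(ii) *There is a constant $C$ such that*
$$|x|^r|\eta|\le C\,\bigl(|x||\xi|+|y||\eta|\bigr)\tag{2.4.1}$$
*for all $z=(x,y)\in E$ near $0$ and all covectors $(\xi,\eta)$ vanishing on $T_z$.*

*Proof.* A covector $(\xi,\eta)$ vanishes on $T_z\Gamma(g)$ iff $\xi=-\eta\,Dg(x)$. So the equality in (i) fails at $z\in E\cap\Gamma(g)$ iff some covector $(-\eta\,Dg(x),\eta)$ with $\eta\ne0$ vanishes on $T_z$.

Assume (ii). For such a covector, (2.4.1) gives
$$|x|^r\le C\bigl(|x||Dg(x)|+|g(x)|\bigr).$$
By (2.1.1) this is false for small $x\neq0$. Hence (i) holds.

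Assume that (ii) fails. Then there are points $z_\nu=(x_\nu,y_\nu)\to0$ in $E$ and covectors $(\xi_\nu,\eta_\nu)$ vanishing on $T_{z_\nu}$ which violate (2.4.1) with $C=\nu$. In particular $\eta_\nu\ne0$, and we scale so that $|\eta_\nu|=1$. With $\rho_\nu=|x_\nu|>0$ we then have
$$\rho_\nu|\xi_\nu|+|y_\nu|=o(\rho_\nu^{\,r}).\tag{2.4.2}$$
Pass to a subsequence with $\rho_{\nu+1}<\rho_\nu/2$, so that the balls $B_\nu=\{|x-x_\nu|\le\rho_\nu/3\}$ are disjoint. Let $e_\nu$ be the unit vector with $\eta_\nu(e_\nu)=1$. Fix a $C^\infty$ function $\chi$ on $\mathbf R^n$, equal to $1$ near $0$ and supported in $\{|u|\le1/3\}$. Put
$$g(x)=\sum_\nu\chi\Bigl(\frac{x-x_\nu}{\rho_\nu}\Bigr)\bigl(y_\nu-\xi_\nu(x-x_\nu)\,e_\nu\bigr).$$

This map vanishes outside the balls and is $C^\infty$ off $0$. In the variable $u=(x-x_\nu)/\rho_\nu$, its $\nu$-th term is $\chi(u)\bigl(y_\nu-\rho_\nu\xi_\nu(u)e_\nu\bigr)$. By (2.4.2), the $u$-derivatives of this term of any fixed order are uniformly $o(\rho_\nu^{\,r})$. Since $|x|$ is comparable to $\rho_\nu$ on $B_\nu$,
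$$|D^jg(x)|=o(|x|^{r-j})\qquad\text{for each }j\ge0.$$
Thus $g$ is $r$-flat. For $r=0$ this is the definition. For $r\ge1$, the maps $D^jg$ with $j\le r$ extend continuously by zero at $0$, and those with $j<r$ are $o(|x|)$, so have derivative zero there.

Finally, $g(x_\nu)=y_\nu$ and $-\eta_\nu Dg(x_\nu)=\xi_\nu$. So the equality in (i) fails at every $z_\nu$. $\square$

*Proof of the Theorem.* Take $y-f(x)$ as the new coordinate $y$. This preserves $Y$, $\mathfrak m_n$ and $JM_y(F)$, and it turns $\Gamma(f+g)$ into $\Gamma(g)$. By the chain rule, the generators of $JM(F)_P$ become the $\partial F/\partial x_i$. We may therefore assume that $f=0$ and $I(P)=(y_1,\dots,y_k)$. Write $DF=(F_x,F_y)$.

*The condition on $W$.* Apply Lemma 2.4 with $E=W$ and $T_z=T_zW$. The $\mathbf k$-linear covectors vanishing on $\ker DF(z)$ are the $\psi DF(z)$. When $\mathbf k=\mathbf C$, the real covectors vanishing there are their real parts, and taking real parts preserves norms. So, over either field, $W$ is $(t^r)$ for $P$ iff there is a $C$ such that
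$$|x|^r|\psi F_y|\le C\,\bigl(|x||\psi F_x|+|y||\psi F_y|\bigr)\quad\text{for all }\psi\tag{2.5}$$
at the points of $W$ near $0$.

By continuity and density, (2.5) holds on $W$ near $0$ iff it holds on $X-Y$ near $0$. On $X\cap Y$ its left side is zero: if $r\ge1$ because $x=0$, and if $r=0$ because $F$ vanishes on $Y$. Hence $W$ is $(t^r)$ for $P$ iff (2.5) holds on all of $X$ near $0$.

The module under the bar in (2.3.1) is generated by the columns $x_i\,\partial F/\partial x_j$ and $y_i\,\partial F/\partial y_j$. The matrix $A$ they form satisfies
$$|\psi A|^2=|x|^2|\psi F_x|^2+|y|^2|\psi F_y|^2.$$
The left side of (2.3.1) is generated by the $h=x^\alpha\,\partial F/\partial y_j$ with $|\alpha|=r$. The largest of the numbers $|\psi h|$ is comparable to $|x|^r|\psi F_y|$. By Proposition 1.2, therefore, (2.3.1) is also equivalent to (2.5) on $X$ near $0$. This proves the first assertion.

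*The condition on $S$.* Apply Lemma 2.4 with $E=S-Y$ and $T_z=0$. Condition (i) now says that each $r$-flat graph misses $S-Y$ near $0$, that is, meets $S$ only at $0$. In (ii) all covectors are allowed, and the strongest case is $\xi=0$. So (ii) says that
$$|x|^r\le C|y|\quad\text{on }S-Y\text{ near }0.\tag{2.6}$$
If $r=0$, this means that $S-Y$ is empty near $0$. If $r\ge1$, the inequality is automatic on $Y$. Proposition 1.2, with $Z=S$ and $A=(y_1,\dots,y_k)$, then identifies it with the inclusion in (2.3.2). $\square$

The proof of the main theorem is now complete. The same inequality also gives the jet form of the Grassmann modification theorem ([Ku-Tr], [T-W], [GTW, Theorem 2.13]).

In the chart of planes transverse to $Y$, the Grassmann modification is the map
$$\beta(x,a)=(x,ax),\qquad a\in\operatorname{Hom}(\mathbf k^n,\mathbf k^k).$$
It is a submersion off $\tilde Y=\{x=0\}$. Let $\tilde X,\tilde W,\tilde S$ be the inverse images of $X,W,S$.

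**Corollary 2.7.** *Let $b$ be an analytic germ at $0\in\mathbf k^n$ with values in $\operatorname{Hom}(\mathbf k^n,\mathbf k^k)$, and let $f(x)=b(x)x$. Then $W$ (respectively $X$) is $(t^{r+1})$ for $\Gamma(f)$ iff $\tilde W$ (respectively $\tilde X$) is $(t^r)$ for $\Gamma(b)$ at $(0,b(0))$.*

*Proof.* In the coordinates $a-b(x)$ and $y-f(x)$ the map $\beta$ keeps its form, so we may assume $b=0$. The conormal vectors of $\tilde W$ are the pull-backs of the conormal vectors $(\xi,\eta)$ of $W$. Such a pull-back has $x$-component $\xi+\eta a$, and its $a$-component has norm $|x||\eta|$. Since $|\eta a|\le|\eta||a|$, inequality (2.4.1) for $\tilde W$ is equivalent, up to the constant, to
$$|x|^{r+1}|\eta|\le C\,\bigl(|x||\xi|+|a||x||\eta|\bigr).\tag{2.7.1}$$
As $|ax|\le|a||x|$, this follows from (2.4.1) for $W$ with exponent $r+1$.

Conversely, let (2.7.1) hold for $|x|,|a|<\delta<1$, and take $(x,y)\in W$ with $|x|<\delta$. If $|y|<\delta|x|$, apply (2.7.1) to $a=y\bar x^{T}/|x|^2$, for which $ax=y$ and $|a||x|=|y|$. Otherwise $|x|^{r+1}\le|y|/\delta$. In both cases we obtain (2.4.1) for $W$ with exponent $r+1$.

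The same argument with $\xi=0$ compares (2.6) for $\tilde S$ and for $S$. $\square$
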